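\documentclass[10pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dL}{\textsf{dL}}
\newcommand{\Halt}{\mathsf{Halt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\lsin}{sl}
\DeclareMathOperator{\lcos}{cl}
\DeclareMathOperator{\arc}{arc}

\title{Stability of Polynomial Differential Equations\\
Is Undecidable with Three Critical Eigenvalues}
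\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When linearization fails to settle the stability of an equilibrium, the
remaining question lives on a center manifold, which has one dimension for each
eigenvalue on the imaginary axis. This paper shows that three such critical
eigenvalues make Lyapunov stability undecidable for polynomial ordinary
differential equations (ODEs) with rational coefficients, of fixed degree and
fixed dimension. All other eigenvalues equal $-1\pm i$. The smallest number of
critical eigenvalues in the earlier literature is five. The main idea is to let
the stable directions compute. A slow planar oscillator drives damped linear
filters, and the sign of the exponentially small mean of their combined output
encodes a Diophantine equation. There are three consequences:
\emph{i)} stability is undecidable even for ODEs that are solvable by
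quadratures,
\emph{ii)} no sound and effective proof calculus, such as that of differential
dynamic logic (\dL), proves all stable cases with three critical eigenvalues, and
\emph{iii)} the number three is optimal unless stability is also undecidable for
a double zero eigenvalue, a case that contains the open problem for planar ODEs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Since Lyapunov~\cite{Lia07}, the analysis of an equilibrium has begun with its
linearization. One eigenvalue with positive real part proves instability. If all
eigenvalues have negative real part, the equilibrium is stable. The difficulty
lies with \emph{critical} eigenvalues, those on the imaginary axis. A resting
pendulum has none if there is friction and two if there is not. A controlled
plant may have thousands of well damped state variables and only a few critical
ones. By the reduction principle~\cite{Pli64,Car81}, stability is then
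equivalent to the stability of a reduced ODE on a center manifold, whose
dimension is the number of critical eigenvalues. The classical theory therefore
organizes stability problems by their critical eigenvalues, whatever the size of
the system.

Deductive verification would like to turn this theory into a procedure. Tan and
Platzer~\cite{TP20} specify stability in differential dynamic logic (\dL), derive
Lyapunov function rules for it, and point to proof automation as the next step.
How far automation can go is a question of Arnold~\cite{Arn76}, who asked whether
an algorithm decides stability for polynomial ODEs of fixed degree with rational
coefficients. He expected a negative answer, perhaps already in dimension three
(see the quotation in~\cite{Kor26}). Korda~\cite{Kor26} recently proved
undecidability and reports five as the smallest dimension reached. Shevchenko,
Liu, and Liu~\cite{SLL26} treat asymptotic stability and cubic ODEs in high
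dimension. For these local problems, both papers use homogeneous vector fields,
for which \emph{every} eigenvalue is critical. It remained possible that
stability is decidable whenever the center manifold is small.

This paper shows that a center manifold of dimension three already admits
undecidability. It constructs polynomial ODEs $f_e$, $e\in\N$, with rational
coefficients, of one fixed degree and dimension. They share one linearization,
with a triple eigenvalue $0$ and all other eigenvalues equal to $-1\pm i$. The
origin is stable for $f_e$ iff the $e$-th Turing machine does \emph{not} halt
(Theorem~\ref{thm:main}).

The trajectories of $f_e$ are too simple to run a machine. Two variables move
periodically, the stable variables follow them through linear equations, and the
logarithm of one last variable integrates an output. The key observation is that
the reduction principle replaces the stable variables by a function that is no
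longer polynomial. This function can carry terms smaller than every power of the
amplitude, and those terms can oscillate as the amplitude tends to zero. They
decide stability once all larger terms are made to cancel.
Section~\ref{sec:sums} finds a class of oscillating functions whose eventual sign
is undecidable. Section~\ref{sec:averages} produces the required cancellation
from the two periods of an elliptic function. Section~\ref{sec:main} combines
them and draws the consequences for proof calculi.

Two limits of the result should be stated at the outset. The total dimension of
$f_e$ is fixed but large, so Arnold's question for ODEs on $\R^3$ itself is not
settled here. Also, the result concerns Lyapunov stability; the origin of $f_e$
is never asymptotically stable. The proofs are collected in
Appendices~\ref{app:lemniscate} and~\ref{app:proofs}.

\section{Background: Stability and Critical Eigenvalues}
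\label{sec:background}

This section fixes the decision problem and recalls the cases in which it can be
solved.

\paragraph{Stability.}
Let $f:\R^N\to\R^N$ be polynomial with $f(0)=0$. The origin is \emph{stable} for
$\xi'=f(\xi)$ if, for every $\varepsilon>0$, there is $\delta>0$ such that
solutions with $\|\xi(0)\|<\delta$ satisfy $\|\xi(t)\|<\varepsilon$ for all
$t\ge0$. Otherwise it is \emph{unstable}. For rational coefficients, stability is
validity of the \dL\ formula~\cite[Section 3.2]{TP20}
\[
\Stab(\xi'=f(\xi))\;\equiv\;\forall\varepsilon{>}0\;\exists\delta{>}0\;\forall\xi\;
\big(\|\xi\|^2<\delta^2\to[\xi'=f(\xi)]\,\|\xi\|^2<\varepsilon^2\big),
\]
where the box modality quantifies over all times of the solution. Nothing else
about \dL\ is needed except that its calculus is sound and its proofs can be
enumerated.

\paragraph{Critical Eigenvalues.}
The \emph{critical spectrum} of $f$ is the multiset of eigenvalues of $Df(0)$ on
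the imaginary axis. Lyapunov solved the two simplest critical cases. Together
with Hilbert's basis theorem, his results give the following. No novelty is
claimed for it; it is included to locate the main theorem.

\begin{proposition}[Classical critical cases]
\label{prop:classical}
Fix $N$ and $D$. Stability is decidable for rational polynomial vector fields on
$\R^N$ of degree at most $D$ whose critical spectrum is empty, $\{0\}$, or
$\{i\lambda,-i\lambda\}$ for some $\lambda>0$.
\end{proposition}

The only other critical spectrum with at most two elements is $\{0,0\}$. It
includes the degenerate equilibria of planar ODEs, for which decidability is
open~\cite{Kor26}. This paper treats $\{0,0,0\}$.

\paragraph{Diophantine Equations.}
Let $\Halt\subseteq\N$ be the halting set. It is recursively enumerable and its
complement is not. By the Davis--Putnam--Robinson--Matiyasevich
theorem~\cite{Mat93}, there are $n\ge2$ and a polynomial $P$ with integer
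coefficients such that
\begin{equation}
e\in\Halt\quad\text{iff}\quad
P(e,m_2,\dots,m_n)=0\ \text{for some}\ m_2,\dots,m_n\in\Z .
\label{eq:dprm}
\end{equation}
Both $n$ and $P$ are fixed from now on.

\section{Trigonometric Sums with Undecidable Sign}
\label{sec:sums}

This section reduces~\eqref{eq:dprm} to the sign of a function of one real
variable $\rho$ as $\rho\to\infty$. Later, large $\rho$ will mean small
amplitude. The ODEs of Section~\ref{sec:main} can realize the following
functions.

\begin{definition}[Trigonometric sum]
\label{def:sum}
A \textbf{trigonometric sum} with $J$ terms is a function
\[
T(\rho)=\Re\sum_{j=1}^{J}q_j(\rho)\,e^{2\pi i\varphi_j(\rho)},\qquad\rho>0,
\]
with \emph{amplitudes} $q_j\in\Q(i)[\rho]$ and \emph{phases}
$\varphi_j\in\Q[\rho,\rho^{-1}]$.
\end{definition}

The usual way to decode several integers from one real number applies a sine to
an expression that already contains a sine~\cite{Ric68,Lac03}.
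Definition~\ref{def:sum} allows no such nesting, so another encoding is needed.

\subsection{Encoding Integer Tuples}

With $\mu$ the M\"obius function, the \emph{necklace polynomials} are
$M_k(\theta)=\frac1k\sum_{l\mid k}\mu(k/l)\,\theta^l$. Define
$C_1,\dots,C_n\in\Q[b_1,\dots,b_n]$ by binomial expansion:
\begin{equation}
\prod_{k=1}^n(1-z^k)^{b_k}\equiv1-\sum_{k=1}^nC_k(b)\,z^k\pmod{z^{n+1}} .
\label{eq:C}
\end{equation}
A real number $\rho$ is decoded by rounding each $M_k(\rho)$ to an integer $b_k$
and evaluating $C_2(b),\dots,C_n(b)$. The result is always an integer tuple, and
every tuple occurs.

\begin{lemma}[Encoding]
\label{lem:encoding}
The map $C=(C_1,\dots,C_n)$ restricts to a bijection of $\Z^n$. For every
$m_2,\dots,m_n\in\Z$, there is a sequence $\rho\to\infty$, with corresponding
tuples $b\in\Z^n$, along which
\[
C_k(b)=m_k\quad(2\le k\le n),\qquad
M_k(\rho)-b_k=O\big(\rho^{-1/(n-1)}\big)\quad(1\le k\le n).
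\]
\end{lemma}

The number $\rho$ is the large root of
$\theta^n-m_1\theta^{n-1}-\dots-m_n$ for a large integer $m_1$. As with Pisot
numbers, the other roots are small, so symmetric functions of all the roots are
nearly functions of $\rho$ alone.

\begin{example}[Encoding one integer]
For $n=2$, one has $M_1=\theta$, $M_2=(\theta^2-\theta)/2$, and
$C_2=b_2-b_1(b_1-1)/2$. To encode $m_2=1$, take the root $\rho\approx100.01$ of
$\theta^2-100\theta-1$. Then $M_2(\rho)\approx4950.995$, so $b=(100,4951)$ and
$C_2(b)=1$.
\end{example}

\subsection{Testing the Equation}

Rounding is not available in a trigonometric sum. When $M_k(\rho)$ is close to an
integer, however, the rounding error can be recovered from $\sin2\pi M_k(\rho)$
to any prescribed power of $1/\rho$. This suffices to evaluate $P$ on the decoded
tuple with an error that tends to zero.

\begin{lemma}[Undecidable sign]
\label{lem:sign}
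There are $\varphi_1,\dots,\varphi_J\in\Q[\rho,\rho^{-1}]$ and
$q_1,\dots,q_J\in\Q(i)[e,\rho]$ such that the trigonometric sums $T_e$ with these
phases and amplitudes satisfy, for all $e\in\N$,
\[
\limsup_{\rho\to\infty}T_e(\rho)\le-1\ \text{ if }e\notin\Halt,\qquad
\limsup_{\rho\to\infty}T_e(\rho)=1\ \text{ if }e\in\Halt .
\]
\end{lemma}

The factor $2\pi$ in Definition~\ref{def:sum} is essential to this encoding. The
dynamics must therefore produce phases that are exact rational multiples of
$\pi$ times powers of $\rho$, although its coefficients are rational.

\section{Exponentially Small Averages}
\label{sec:averages}

This section builds a polynomial system whose mean output is essentially a single
term $e^{2\pi i\varphi(\rho)}$, times an exponentially small positive factor. The
mean response of a damped filter to a slow periodic input normally has a nonzero
asymptotic expansion in the slowness, and then its sign is eventually constant.
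Four filters are used here, arranged so that their expansions cancel.

\subsection{Filters on an Elliptic Curve}

Let $\lsin$ be the lemniscate sine and let
$\varpi=2\int_0^1(1-z^4)^{-1/2}dz=2.62\ldots$
(Appendix~\ref{app:lemniscate}). The function $\lcos(u)=\lsin(u+\varpi/2)$ has
the two periods $\omega\varpi$, for $\omega\in\{1+i,\,1-i\}$. Put
$a=-(4+3i)/5$ and
\begin{equation}
r_\alpha(z)=\frac{z+1/2}{z+1},\qquad
r_\beta(z)=\frac{z-1}{z+1},\qquad
r_\gamma(z)=\frac{z-a}{z-\bar a}.
\label{eq:r}
\end{equation}
Define the elliptic function $\alpha(u)=\frac{d}{du}\log r_\alpha(\lcos u)$, and
define $\beta,\gamma$ from $r_\beta,r_\gamma$ in the same way. They serve as
input, output weight, and phase control for the filter
\begin{equation}
\frac{dW}{du}=-\big(\kappa+\nu\gamma(u)\big)W+\alpha(u),
\label{eq:filter}
\end{equation}
where $\kappa\ge1$ and $\nu\in\R$ are parameters. This equation is considered on
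two strips that cross at $u=0$:
\[
\Sigma_\omega=\{u_0+\omega\tau:\ u_0\in[-\varpi/2,\varpi/2],\ \tau\in\R\},
\qquad\omega\in\{1+i,\,1-i\}.
\]

\begin{lemma}[Periodic responses]
\label{lem:periodic}
There is $\varepsilon_0>0$ such that, for $\kappa\ge1$ and
$|\nu|\le\varepsilon_0\kappa$, equation~\eqref{eq:filter} has a holomorphic
solution $W_\omega$ with period $\omega\varpi$ on a neighborhood of each
$\Sigma_\omega$.
\end{lemma}

The four filters run along the four boundary lines of the strips. Their combined
output over one period is
\begin{equation}
I(\kappa,\nu)=\sum_{\omega=1\pm i}\ \sum_{\sigma=\pm1}\sigma
\int_0^\varpi(\beta W_\omega)\big(\sigma\tfrac\varpi2+\omega\tau\big)\,\omega\,d\tau .
\label{eq:I}
\end{equation}

\begin{lemma}[Cancellation]
\label{lem:stokes}
There are constants $p,\eta,\varepsilon_1>0$ such that, uniformly for
$\kappa\ge1$ and real $|\nu|\le\varepsilon_1\kappa$,
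\[
I(\kappa,\nu)=4\pi i\,\big(W_{1+i}(0)-W_{1-i}(0)\big)
=-8\pi^2e^{-p\kappa}\big(e^{i\pi\nu/2}+O(e^{-\eta\kappa})\big).
\]
\end{lemma}

The first equality holds because $\beta$ has one pole per period in each strip,
so each pair of filters evaluates $W_\omega$ at $0$ by Cauchy's formula. The two
values are Laplace integrals of the same function along two different rays. Their
difference comes from the nearest singularity between the rays, which is a pole
of $\alpha$ over $z=-1/2$. The phase $\pi\nu/2$ is $2\nu$ times the angle under
which the segment $[-1/2,1]$ is seen from $a$. The rational point $a$ was chosen
to make this angle $\pi/4$.

\subsection{A Polynomial Oscillator}

It remains to generate $\alpha,\beta,\gamma$ along all four lines from one planar
polynomial ODE, with $\kappa\to\infty$ at the origin. Define positive definite
forms with rational coefficients by
\[
R=y^4+4x^4,\qquad
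S=\big(y^4+\tfrac14x^4\big)\big(y^4+4a^4x^4\big)\big(y^4+4\bar a^4x^4\big),\qquad
H=RS^2 .
\]
Here $S$ is positive definite because $a^4=(-527+336i)/625$ is not real. The form
$H$ has degree $28$. For an integer $K\ge1$, let
\begin{equation}
X=\frac{H^K}{28\,S}\,\big(-H_y\,\partial_x+H_x\,\partial_y\big).
\label{eq:X}
\end{equation}
For each of the four indices $c=(\omega,\sigma)$, with $\omega=1\pm i$ and
$\sigma=\pm1$, put
\[
z_c=-\frac{\sigma\omega y}{2x},\qquad
\alpha_c=\frac{X\big(r_\alpha(z_c)\big)}{r_\alpha(z_c)},
\]
and define $\beta_c,\gamma_c$ from $r_\beta,r_\gamma$ in the same way.

\begin{lemma}[Oscillator]
\label{lem:oscillator}
The vector field $X$ is polynomial with rational coefficients, and each level set
$H=1/\rho$ with $\rho>0$ is a periodic orbit. Each of
$\alpha_c,\beta_c,\gamma_c$ is $H^K$ times a form of degree $14$ in $\Q(i)[x,y]$.
Along a solution on $H=1/\rho$ with $y(0)=0$,
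\begin{equation}
\alpha_c=\frac\omega\kappa\,
\alpha\Big(\sigma\frac\varpi2+\frac{\omega t}{\kappa}\Big),
\qquad\text{where }\kappa=\rho^{K+1/2},
\label{eq:signals}
\end{equation}
and likewise for $\beta_c$ and $\gamma_c$.
\end{lemma}

The signals are polynomial because the linear factors of $RS$ are Darboux
polynomials of $X$, and each signal is a difference of two cofactors. The factor
$S$ is included in $H$ for this purpose only.

\section{Undecidability of Stability}
\label{sec:main}

This section realizes an arbitrary trigonometric sum as a stability problem and
then applies Lemma~\ref{lem:sign}.

\subsection{Realization}

Let $T$ be as in Definition~\ref{def:sum}. Choose $d\ge0$ bounding the degrees of
the amplitudes, and choose $K\ge1$ bounding the largest exponent of $\rho$ in the
phases. The state consists of $x,y,s\in\R$ and of $w_{j,c}\in\C$, for
$1\le j\le J$ and the four indices $c=(\omega,\sigma)$. The ODE is
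\begin{equation}
\begin{aligned}
(x,y)'&=X(x,y),\\
w_{j,c}'&=-\big(\omega+4\varphi_j(1/H)\,\gamma_c\big)\,w_{j,c}+\alpha_c,\\
s'&=s\,G,\qquad
G=-\Re\sum_{j=1}^JH^dq_j(1/H)\sum_c\sigma\,\beta_c\,w_{j,c}.
\end{aligned}
\label{eq:system}
\end{equation}

\begin{theorem}[Realization]
\label{thm:realization}
In real and imaginary parts,~\eqref{eq:system} is a polynomial ODE on $\R^{3+8J}$
with rational coefficients and an equilibrium at the origin. Its linearization is
$x'=y'=s'=0$, $w_{j,c}'=-\omega w_{j,c}$. The origin is
\emph{i)} stable if $\limsup_{\rho\to\infty}T(\rho)<0$, and
\emph{ii)} unstable if $\limsup_{\rho\to\infty}T(\rho)>0$.
\end{theorem}

Near the origin, the variables $x,y,w$ stay small and settle on a periodic
motion. On the level $H=1/\rho$, the value of $\log|s|$ then changes in each
period of $G$ by
\begin{equation}
\mathcal D(\rho)=8\pi^2\rho^{-d}e^{-p\kappa}\big(T(\rho)+o(1)\big),
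\qquad\kappa=\rho^{K+1/2}.
\label{eq:drift}
\end{equation}
This change is tiny, but $H$ is exactly conserved, so it is repeated forever.

\begin{example}[Stability beyond all orders]
The sums $T=-1$ and $T=1$ give two ODEs on $\R^{11}$ that differ only in the sign
of $s'$. The first is stable and the second is unstable. For $T=\cos2\pi\rho$,
the origin is unstable, and every neighborhood of it contains bands of levels on
which $|s|$ grows and bands on which it decays. In all three cases the
drift~\eqref{eq:drift} is smaller than every power of the amplitude.
\end{example}

\subsection{Main Theorem and Incompleteness}

\begin{theorem}[Undecidability with three critical eigenvalues]
\label{thm:main}
There is a vector $f\in\Q[e,\xi_1,\dots,\xi_N]^N$ such that the vector fields
$f_e=f(e,\cdot)$, $e\in\N$, vanish at the origin and have the following
properties.
\begin{enumerate}
\item[i)] The matrix $Df_e(0)$ does not depend on $e$. It has the eigenvalue $0$
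with multiplicity three, and its other eigenvalues are $-1\pm i$.
\item[ii)] The origin is stable for $\xi'=f_e(\xi)$ iff $e\notin\Halt$.
\end{enumerate}
In particular, stability is undecidable for rational polynomial ODEs of a fixed
degree and dimension that have a three-dimensional center manifold and no
eigenvalue with positive real part.
\end{theorem}

Adding variables with derivative zero gives the same conclusion for every number
of critical eigenvalues above three. By Proposition~\ref{prop:classical}, the
number three can be lowered only if the case $\{0,0\}$ is undecidable.

The ODEs $f_e$ are solvable by quadratures. The planar equation is integrated by
elliptic functions and radicals, the filters by variation of constants, and $s$
by exponentiating an integral. Explicit solutions thus do not help to decide
stability. Nor can the difficulty be removed by adding proof rules.

\begin{corollary}[Incompleteness]
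\label{cor:incomplete}
For every sound proof calculus whose theorems are recursively enumerable, there
are infinitely many $e$ for which $\Stab(\xi'=f_e(\xi))$ is valid and unprovable.
\end{corollary}

This applies to \dL\ with the stability rules of~\cite{TP20}. It continues to
apply after adding any effective and sound rules for center manifold reduction,
normal forms, averaging, or new classes of Lyapunov functions.

\section{Related Work}
\label{sec:related}

This discussion is limited to the decision problem and to the sources of the
techniques used above.

\paragraph{Decidability of Stability.}
Arnold~\cite{Arn70} showed that stability has no algebraic criterion. Da Costa
and Doria~\cite{dCD93} proved undecidability for right-hand sides built from
elementary functions, and Ahmadi~\cite{Ahm12} proved NP-hardness for asymptotic
stability of cubic ODEs. The closest earlier result is Korda's~\cite{Kor26}, whose
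main proof simulates a register machine by a homogeneous vector field. There the
logarithm of the radius accumulates an output, which is the role of $\log|s|$
in~\eqref{eq:system}. Korda's reported dimension five is much smaller than the
total dimension here, but all five eigenvalues are critical. Shevchenko, Liu, and
Liu~\cite{SLL26} start from Diophantine equations and lower the degree to three
in high dimension. The main reductions of both papers send \emph{halting}
machines to stable ODEs, so they do not by themselves exclude a complete calculus
for stability. Corollary~\ref{cor:incomplete} uses the opposite direction.

\paragraph{Undecidable Real Functions.}
Encoding Diophantine equations by sines goes back to Richardson~\cite{Ric68}.
Laczkovich~\cite{Lac03} proved that the existence of a positive value is
undecidable in the ring generated by $x$, $\sin x^k$, and $\sin(x\sin x^k)$.
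Lemma~\ref{lem:sign} dispenses with the nested sine, at the price of admitting
$\pi$ and one negative power in the phases. Its ingredients are the classical
near-integrality of powers of Pisot numbers and the cyclotomic identity for
necklace polynomials~\cite{MR83}. For linear phases, Collins, Hanzon, and
Neumann~\cite{CHN26} obtain undecidability over a suitable computable coefficient
field by way of irrationality exponents.

\paragraph{Exponential Asymptotics and Invariants.}
That Laplace integrals along two rays differ by an exponentially small residue is
the simplest form of the Stokes phenomenon~\cite{Cos09}. The contribution of
Section~\ref{sec:averages} is to obtain both integrals as time averages of one
real polynomial system, with damped filters and a programmable phase. The
cofactors in Lemma~\ref{lem:oscillator} belong to Darboux's theory of invariant
curves, which also underlies invariance proofs in \dL~\cite{PT20}.

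\section{Conclusion}

This paper shows that Lyapunov stability is undecidable, and has no complete
proof calculus, for polynomial ODEs with three critical eigenvalues. The
reduction principle removes the stable variables from the state, but their
influence beyond all orders is enough to encode the halting problem. Three
questions remain open:
\emph{i)} whether a double zero eigenvalue suffices,
\emph{ii)} whether asymptotic stability is undecidable with three critical
eigenvalues, and
\emph{iii)} whether stability is undecidable on $\R^3$ itself.
The present construction does not adapt directly to any of them, because it needs
an exactly conserved amplitude, a separate variable to accumulate the drift, and
additional stable variables.

\appendix

\section{The Lemniscate Sine}
\label{app:lemniscate}

This appendix recalls the properties of $\lsin$ that are used and locates the
poles of $\alpha,\beta,\gamma$.

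\begin{lemma}[Classical properties~{\cite[Chapter 15]{Cox12}, \cite{Neh52}}]
\label{lem:sl}
The solution $\lsin$ of $\lsin''=-2\lsin^3$, $\lsin(0)=0$, $\lsin'(0)=1$
satisfies $(\lsin')^2=1-\lsin^4$. It is an elliptic function of order two with
period lattice $\Lambda=(1+i)\varpi\Z+(1-i)\varpi\Z$. Its poles are the points of
$\frac{1+i}2\varpi+\varpi\Z[i]$, and $\lsin(u+\varpi)=-\lsin(u)$. It increases
from $-1$ to $1$ on $[-\varpi/2,\varpi/2]$, and it maps the open square
$|\Re u|+|\Im u|<\varpi/2$ conformally onto the open unit disk.
\end{lemma}

The last statement is the Schwarz--Christoffel formula for the square. Define
\[
p=\frac\varpi2+\int_0^{1/2}\frac{dz}{\sqrt{1-z^4}},\qquad
p_1=\frac\varpi2+\frac35,\qquad
\Theta=\{u\in\C:\ |\Im u|\le-\Re u\le p_1\}.
\]
The integral is less than $2/\sqrt{15}<3/5$, so $p<p_1$ and $-p$ is an interior
point of the triangle $\Theta$.

\begin{lemma}[Location of poles]
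\label{lem:poles}
Let $\omega\in\{1+i,1-i\}$.
\begin{enumerate}
\item[i)] For $\sigma=\pm1$ and $\tau\in\R$, one has
$\lcos(\sigma\varpi/2+\omega\tau)=-\sigma\omega\,v(\tau)/2$. Here $v$ is a real
meromorphic function of period $\varpi$ with $v'=\sqrt{v^4+4}$ and $v(0)=0$,
which increases from $-\infty$ to $\infty$ on $(-\varpi/2,\varpi/2)$.
\item[ii)] The functions $\alpha,\gamma$ have no poles in $\Sigma_\omega$. The
poles of $\beta$ in $\Sigma_\omega$ are the points of $\omega\varpi\Z$. They are
simple, with residue $2$.
\item[iii)] The function $\gamma$ has no poles in $\Theta$. The only pole of
$\alpha$ in $\Theta$ is $-p$. It is simple, with residue $1$.
\item[iv)] Along the real axis, $\int_0^{-p}\gamma(u)\,du=i\pi/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{i)} Put $v(\tau)=2\lsin(\omega\tau)/\omega$. Since $\omega^4=-4$, it solves
$v''=2v^3$ with $v(0)=0$ and $v'(0)=2$. So $v$ is real, independent of $\omega$,
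and satisfies $(v')^2=v^4+4$. By Lemma~\ref{lem:sl}, it has period $\varpi$ and
its real poles are $\varpi/2+\varpi\Z$. Between two poles, $v'$ has constant
sign, which is positive. The formula for $\lcos$ follows from
$\lsin(u+\varpi)=-\lsin(u)$.

\emph{ii)} The boundary lines of $\Sigma_\omega$ project to two disjoint closed
curves on $\C/\Lambda$, and the interior of $\Sigma_\omega$ projects to their
complement's component containing $0$. By~\emph{i)}, $\lcos$ maps each of the two
curves onto the circle $\omega\R\cup\{\infty\}$. Since $\lcos$ has order two, no
other point of $\C/\Lambda$ is mapped to this circle. The interior of
$\Sigma_\omega$ is connected and $\lcos(0)=1$. So $\lcos(\Sigma_\omega)$ lies in
the closed half-plane bounded by $\omega\R$ that contains $1$, with $\infty$
added.

The four points $-1,-1/2,a,\bar a$ satisfy $|\Im z|<-\Re z$, so they lie outside
this half-plane. The functions~\eqref{eq:r} equal $1$ at $\infty$. Hence
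$\alpha,\gamma$ have no poles in $\Sigma_\omega$, and $\beta$ has poles there only
where $\lcos=1$. As $\lcos'(0)=0$ and $\lcos$ has order two, the zeros of
$\lcos-1$ are double and form the lattice $\Lambda$. Finally,
$\Lambda\cap\Sigma_\omega=\omega\varpi\Z$.

\emph{iii)} The two strips are $|\Re u\mp\Im u|\le\varpi/2$. By the proof
of~\emph{ii)}, $\lcos$ omits $-1,-1/2,a,\bar a$ on both. Let $u\in\Theta$ lie in
neither strip, and put $\tilde u=u+\varpi/2$. Since $\Re u\pm\Im u\le0$ on
$\Theta$, both of these numbers are less than $-\varpi/2$. Thus
$|\Im\tilde u|<-\Re\tilde u\le3/5$, and
\[
|\Re\tilde u|+|\Im\tilde u|<6/5<\varpi/2 .
\]
By Lemma~\ref{lem:sl}, $\lcos u=\lsin\tilde u$ lies in the open unit disk. It
therefore differs from $-1,a,\bar a$, which have modulus one. By conformality,
$\lcos+1/2$ has exactly one zero in this region, and the zero is simple. It is
$u=-p$.

\emph{iv)} As $u$ goes from $0$ to $-p$, the value $z=\lcos u$ goes from $1$ to
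$-1/2$ along the real axis. There $d\log r_\gamma=2i\,d\arg(z-a)$. The point
$z-a$ stays in the upper half-plane, and
\[
\frac{-1/2-a}{1-a}=\frac{1+2i}{6+2i}=\frac{1+i}4 .
\]
So $\arg(z-a)$ increases by $\pi/4$.
\end{proof}

\section{Proofs}
\label{app:proofs}

This appendix proves the statements of
Sections~\ref{sec:background}--\ref{sec:main} in their order of appearance.

\subsection{Proof for the Classical Critical Cases}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:classical}}]
The signs of the real parts of the eigenvalues are computable. They settle
stability unless the critical spectrum is nonempty and all other eigenvalues have
negative real part. In that case, compute a real algebraic change of basis that
splits $Df(0)$ into a Hurwitz matrix $A$ and a critical block, which is $0$ or
the standard rotation block with frequency $\lambda$.

Lyapunov's theorems on these two cases~\cite{Lia07,Bib79} attach real constants
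$g_1,g_2,\dots$ to an analytic vector field. They are the Taylor coefficients of
the reduced equation in the first case and the focal values in the second. The
index and sign of the first nonzero constant decide stability, and the origin is
stable if all constants vanish. The constants are computed recursively by solving
linear systems with matrices $A$ or $A-ik\lambda\,\mathrm{Id}$, $k\in\Z$, and by
dividing by nonzero rational multiples of $\lambda$.

Regard the coefficients of the transformed vector field as indeterminates. The
constants then lie in the polynomial ring over $\Q$ localized at $\det A$ in the
first case, and at $\lambda$ and all $|\det(A-ik\lambda\,\mathrm{Id})|^2$ in the
second. These denominators are nonzero on every input under consideration. The
ring is Noetherian, so for some $h=h(N,D)$ all constants lie in the ideal
generated by $g_1,\dots,g_h$. The algorithm has $h$ built in and computes the
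signs of these $h$ real algebraic numbers.
\end{proof}

\subsection{Proofs for Trigonometric Sums}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:encoding}}]
For integer $b$, every factor in~\eqref{eq:C} is a power series with integer
coefficients, so $C(\Z^n)\subseteq\Z^n$. Comparing coefficients of $z^k$ gives
$C_k(b)=b_k+C_k(b_1,\dots,b_{k-1},0,\dots,0)$. This triangular form shows that
$C$ is a bijection of $\C^n$ and of $\Z^n$.

Fix $m_2,\dots,m_n$ and put $B=1+\sum_{k\ge2}|m_k|$. For an integer $m_1>B$,
consider
\[
F(\theta)=\theta^n-m_1\theta^{n-1}-\dots-m_n .
\]
On the circle $|\theta|=(B/m_1)^{1/(n-1)}<1$, the term $m_1\theta^{n-1}$ has
modulus $B$ and the sum of the other terms has smaller modulus. By Rouch\'e's
theorem, exactly $n-1$ roots $\theta_2,\dots,\theta_n$ lie inside this circle.
They are closed under conjugation. So the remaining root
$\rho=\theta_1=m_1-\sum_{l\ge2}\theta_l$ is real, and $\rho=m_1+o(1)$ as
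$m_1\to\infty$.

M\"obius inversion gives $\sum_{k\mid l}kM_k(\theta)=\theta^l$. On taking
logarithms, this is the cyclotomic identity of formal power series
\[
1-\theta z=\prod_{k\ge1}(1-z^k)^{M_k(\theta)} .
\]
Multiply it over the $n$ roots. The left side becomes $1-\sum_km_kz^k$, so the
tuple $b_k=\sum_{l=1}^nM_k(\theta_l)$ satisfies $C(b)=(m_1,\dots,m_n)$. Hence
$b\in\Z^n$. Since $M_k(0)=0$,
\[
b_k-M_k(\rho)=\sum_{l\ge2}M_k(\theta_l)=O\big(\rho^{-1/(n-1)}\big).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:sign}}]
Put $Q(e,b)=P(e,C_2(b),\dots,C_n(b))$. By Lemma~\ref{lem:encoding}
and~\eqref{eq:dprm}, $Q(e,\cdot)$ takes integer values on $\Z^n$, and it has a
zero there iff $e\in\Halt$. Let $\Delta\ge1$ bound its total degree in $b$, and
define its homogenization
\[
Q^h(e,b_0,b)=b_0^\Delta\,Q(e,b/b_0).
\]
Let $L=n\Delta$, and let $\arc$ be the Taylor polynomial of $\arcsin$ at $0$
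consisting of the terms of degree less than $2nL$. It has rational coefficients.
Define
\begin{align*}
\hat b_0&=\rho^L\sin\big(2\pi\rho^{-L}\big),&
\hat b_k&=\hat b_0\,M_k(\rho)-\arc\big(\sin2\pi M_k(\rho)\big)\quad(1\le k\le n),\\
U&=\rho\sum_{k=1}^n\big(1-\cos2\pi M_k(\rho)\big)^n,&
V&=Q^h(e,\hat b_0,\hat b_1,\dots,\hat b_n),
\end{align*}
and set $T_e=1-2U-2V^2$. This is a polynomial with rational coefficients in $e$,
$\rho$, and the sines and cosines of $2\pi M_k(\rho)$ and $2\pi\rho^{-L}$.
Euler's formula turns it into a trigonometric sum. Its phases are integer
combinations of $M_1,\dots,M_n,\rho^{-L}$ that do not depend on $e$, and its
amplitudes lie in $\Q(i)[e,\rho]$.

Fix $e$. Write $M_k(\rho)=b_k+\delta_k$ with $b_k\in\Z$ and $|\delta_k|\le1/2$,
and recall that
\[
8\delta_k^2\le1-\cos2\pi\delta_k\le2\pi^2\delta_k^2 .
\]
Suppose that $\rho$ is large and $U\le1$. Then $|\delta_k|\le\rho^{-1/(2n)}$, so
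$\arc(\sin2\pi\delta_k)=2\pi\delta_k+O(\rho^{-L})$. Also,
$\hat b_0=2\pi+O(\rho^{-2L})$ and $M_k(\rho)=O(\rho^n)$. Since $L\ge n$, it
follows that $\hat b_k=2\pi b_k+O(\rho^{-L})$. The first derivatives of $Q^h$ are
$O(\rho^{n(\Delta-1)})$ at arguments of size $O(\rho^n)$. Therefore
\begin{equation}
V=(2\pi)^\Delta\,Q(e,b)+O(\rho^{-n})\qquad\text{whenever }U\le1 .
\label{eq:V}
\end{equation}

Let $e\notin\Halt$ and let $\rho$ be large. Either $U>1$, or~\eqref{eq:V} and
$|Q(e,b)|\ge1$ give $|V|\ge1$. As $U\ge0$, both cases give $T_e(\rho)\le-1$.

Let $e\in\Halt$, and apply Lemma~\ref{lem:encoding} to a solution
of~\eqref{eq:dprm}. Along the resulting sequence, the nearest integers $b_k$
eventually satisfy $Q(e,b)=0$, and $U=O(\rho^{1-2n/(n-1)})\to0$.
By~\eqref{eq:V}, $V\to0$ as well. So $T_e\to1$ along this sequence, while
$T_e\le1$ everywhere.
\end{proof}

\subsection{Proofs for Exponentially Small Averages}

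By Lemma~\ref{lem:poles} and periodicity, $\alpha$ and $\gamma$ are holomorphic
and bounded on slightly wider open strips around $\Sigma_{1+i}$ and
$\Sigma_{1-i}$. Let $A>0$ bound $|\gamma|$ on these strips and on $\Theta$. On
each of these three convex sets, define
\[
E(u)=\exp\Big(\kappa u+\nu\int_0^u\gamma\Big),
\]
integrating along the segment from $0$. The definitions agree on overlaps.
Equation~\eqref{eq:filter} is equivalent to $(EW)'=E\alpha$.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:periodic}}]
Choose $\varepsilon_0$ with $\sqrt2A\varepsilon_0\le1/2$. For $u$ in the wider
strip, put
\begin{equation}
W_\omega(u)=\int_{-\infty}^0\frac{E(u+\omega\tau)}{E(u)}\,
\alpha(u+\omega\tau)\,\omega\,d\tau .
\label{eq:W}
\end{equation}
Since $\Re\omega=1$ and $|\omega|=\sqrt2$, for $\tau\le0$ one has
\[
\Big|\frac{E(u+\omega\tau)}{E(u)}\Big|
=\Big|\exp\Big(\kappa\omega\tau+\nu\int_u^{u+\omega\tau}\gamma\Big)\Big|
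\le e^{(\kappa-\sqrt2A|\nu|)\tau}\le e^{\kappa\tau/2}.
\]
So the integral converges uniformly and $W_\omega$ is holomorphic. The integrand
has period $\omega\varpi$ in $u$, because $\alpha$ and $\gamma$ do. Finally,
\[
(EW_\omega)'(u)=\int_{-\infty}^0\frac{d}{d\tau}(E\alpha)(u+\omega\tau)\,d\tau
=(E\alpha)(u).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:stokes}}]
Choose $0<\varepsilon_1\le\varepsilon_0$ so small that
$p_2=(1-\sqrt2A\varepsilon_1)\,p_1$ exceeds $p$, and put $\eta=p_2-p$.

Integrate $\beta W_\omega$ around the parallelogram with vertices
$\pm\varpi/2\pm\omega\varpi/2$. Its two horizontal sides cancel by periodicity.
The other two sides give the inner sum in~\eqref{eq:I}. The orientation is
counterclockwise for $\omega=1+i$ and clockwise for $\omega=1-i$. By
Lemma~\ref{lem:poles}\,\emph{ii)}, the only possible pole inside is $0$, with
residue $2W_\omega(0)$. Hence
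\[
I(\kappa,\nu)=4\pi i\,\big(W_{1+i}(0)-W_{1-i}(0)\big).
\]

By~\eqref{eq:W}, $W_\omega(0)$ is the integral of $E\alpha$ along the ray from
$-\omega\infty$ to $0$. These two rays contain the two slanted sides of $\Theta$.
The path from $-(1+i)p_1$ to $0$, then to $-(1-i)p_1$, and then vertically back
runs counterclockwise around $\Theta$. By Lemma~\ref{lem:poles}\,\emph{iii)} and
the residue theorem,
\[
W_{1+i}(0)-W_{1-i}(0)=2\pi i\,E(-p)+\mathcal R,
\]
where $\mathcal R$ is a signed sum of the integrals of $E\alpha$ over the
vertical side and over the two parts of the rays with $\Re u\le-p_1$. On these
three paths, $\alpha$ is bounded and $|u|\le\sqrt2\,|\Re u|$. So
\[
|E(u)|\le\exp\big(-\kappa(1-\sqrt2A\varepsilon_1)\,|\Re u|\big),
\]
and $\mathcal R=O(e^{-p_2\kappa})$ uniformly for $\kappa\ge1$. By
Lemma~\ref{lem:poles}\,\emph{iv)}, $E(-p)=e^{-p\kappa}e^{i\pi\nu/2}$.
Multiplying by $4\pi i$ gives the claim.
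\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:oscillator}}]
Write $\{F_1,F_2\}=\partial_xF_1\,\partial_yF_2-\partial_yF_1\,\partial_xF_2$.
Since $H=RS^2$, every polynomial $F$ satisfies
\begin{equation}
XF=\frac{H^K}{28}\big(S\{R,F\}+2R\{S,F\}\big).
\label{eq:XF}
\end{equation}
So $X$ is $H^K$ times a homogeneous rational polynomial vector field of degree
$15$. By~\eqref{eq:X}, $XH=0$, and Euler's identity gives
\[
xy'-yx'=H^KRS>0\qquad\text{for }(x,y)\ne0 .
\]
Each positive level set of $H$ meets each ray from the origin once. It is
therefore a single periodic orbit.

For $b\in\{1,-1,-1/2,a,\bar a\}$, consider the linear form
$\ell=-\sigma\omega y/2-bx$. As $\omega^4=-4$, it divides $y^4+4b^4x^4$, so it
divides $R$ or $S$. If $\ell$ divides $R$, it divides $\{R,\ell\}$, and likewise
for $S$. By~\eqref{eq:XF}, the cofactor $X\ell/\ell$ is $H^K$ times a form of
degree $14$ over $\Q(i)$. Each of $r_\alpha(z_c),r_\beta(z_c),r_\gamma(z_c)$ is a
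quotient of two such linear forms. Thus each of $\alpha_c,\beta_c,\gamma_c$ is a
difference of two such cofactors.

On the level $H=1/\rho$, use $RS=\sqrt H\sqrt R$ to get
\[
\Big(\frac yx\Big)'=\frac{H^KRS}{x^2}
=H^{K+1/2}\,\frac{\sqrt R}{x^2}=\frac1\kappa\sqrt{(y/x)^4+4}\,.
\]
If $y(0)=0$, then $y/x=v(t/\kappa)$ near $t=0$ by uniqueness, and for all $t$ by
analytic continuation. Lemma~\ref{lem:poles}\,\emph{i)} now gives
$z_c=\lcos(\sigma\varpi/2+\omega t/\kappa)$. Taking logarithmic derivatives in
$t$ proves~\eqref{eq:signals}.
\end{proof}

\subsection{Proofs for Undecidability}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:realization}}]
By the choice of $K$ and $d$, both $H^K\varphi_j(1/H)$ and $H^dq_j(1/H)$ are
polynomials in $H$. By Lemma~\ref{lem:oscillator},~\eqref{eq:system} is then
polynomial, with rational coefficients in real coordinates. Apart from the terms
$-\omega w_{j,c}$, its right-hand side vanishes to order at least $14$ at the
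origin. This gives the stated linearization. All solutions exist for all time,
since $(x,y)$ is periodic or zero and the remaining equations are successively
linear. When $(x,y)=0$, the filters decay and $s$ is constant.

Now consider a level $H=1/\rho$ with $\rho$ large. Put $\kappa=\rho^{K+1/2}$ and
$\nu_j=4\varphi_j(\rho)$. Implied constants below depend on $T,d,K$ only. By
homogeneity, $\alpha_c,\beta_c,\gamma_c$ are $O(1/\kappa)$ on this level. Also
$\nu_j=O(\rho^K)$ and $\rho^{-d}q_j(\rho)=O(1)$. So there is $\rho_0\ge1$ such
that, for $\rho\ge\rho_0$,
\begin{equation}
|\nu_j|\le\varepsilon_1\kappa\qquad\text{and}\qquad
\Re(\omega+\nu_j\gamma_c)\ge1/2 .
\label{eq:damping}
\end{equation}

\emph{Periodic motion.} Take a planar solution on this level with $y(0)=0$.
By~\eqref{eq:filter} and~\eqref{eq:signals}, the function
\[
w^*_{j,c}(t)=W_\omega\big(\sigma\varpi/2+\omega t/\kappa\big),
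\qquad\text{formed with }\nu=\nu_j,
\]
solves the filter equation in~\eqref{eq:system} and has period $\varpi\kappa$.
By~\eqref{eq:damping} and variation of constants,
$|w^*_{j,c}|\le2\sup|\alpha_c|=O(1/\kappa)$. Let $G^*(t)$ be the corresponding
value of $G$. It has period $\varpi\kappa$ and is $O(\kappa^{-2})$. Substitute
$t=\kappa\tau$ and use~\eqref{eq:signals}, \eqref{eq:I}, and
Lemma~\ref{lem:stokes}:
\[
\mathcal D(\rho):=\int_0^{\varpi\kappa}G^*\,dt
=-\rho^{-d}\,\Re\sum_{j=1}^Jq_j(\rho)\,I(\kappa,\nu_j)
=8\pi^2\rho^{-d}e^{-p\kappa}\Big(T(\rho)+O\big(\rho^de^{-\eta\kappa}\big)\Big).
\]
This proves~\eqref{eq:drift}.

\emph{Arbitrary initial states.} Every planar solution on the level is a time
translate of the one above. Translate $w^*$ and $G^*$ accordingly, and let
$\|w(0)\|\le1$. By~\eqref{eq:damping},
\begin{equation}
\|w(t)-w^*(t)\|\le e^{-t/2}\,\|w(0)-w^*(0)\|,\qquad
\|w(t)\|\le\|w(0)\|+O(1/\kappa).
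\label{eq:wbound}
\end{equation}
Hence $\int_0^\infty|G-G^*|\,dt=O(1/\kappa)$. The integral of $|G^*|$ over an
interval of length at most $\varpi\kappa$ is also $O(1/\kappa)$. Therefore,
uniformly for $t\ge0$,
\begin{equation}
s(t)=s(0)\exp\Big(\Big\lfloor\frac{t}{\varpi\kappa}\Big\rfloor\mathcal D(\rho)
+O(1/\kappa)\Big).
\label{eq:s}
\end{equation}

\emph{i)} If $\limsup T<0$, then $\mathcal D(\rho)<0$ for all sufficiently large
$\rho$. For initial states near the origin,~\eqref{eq:s} gives
$|s(t)|\le2|s(0)|$. The point $(x,y)$ stays on its level set of the positive
definite form $H$, and $w$ is bounded by~\eqref{eq:wbound}. All three bounds tend
to zero with the initial state, so the origin is stable.

\emph{ii)} If $\limsup T>0$, there are $\rho_k\to\infty$ with
$\mathcal D(\rho_k)>0$. Start on the level $H=1/\rho_k$ with $w(0)=0$ and
$s(0)=1/k$. These initial states converge to the origin, and $s(t)\to\infty$ for
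each of them by~\eqref{eq:s}. So the origin is unstable.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Apply Theorem~\ref{thm:realization} to the sums $T_e$ of Lemma~\ref{lem:sign}.
The number $J$ and the phases do not depend on $e$, and the amplitudes are
polynomials in $e$ and $\rho$. So one choice of $d$ and $K$ works for all $e$,
and~\eqref{eq:system} defines a vector $f\in\Q[e,\xi]^N$ with $N=3+8J$. In real
coordinates, each equation $w'=-\omega w$ has the eigenvalues $-1\pm i$. This
gives~\emph{i)}. By Lemma~\ref{lem:sign} and Theorem~\ref{thm:realization}, the
origin is stable for $e\notin\Halt$ and unstable for $e\in\Halt$, which
is~\emph{ii)}. The coefficients of $f_e$ are computable from $e$, so an algorithm
for stability would decide $\Halt$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:incomplete}}]
The set of $e$ for which the calculus proves $\Stab(\xi'=f_e(\xi))$ is
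recursively enumerable. By soundness and Theorem~\ref{thm:main}, it is contained
in $\N\setminus\Halt$. If it missed only finitely many elements of
$\N\setminus\Halt$, that set would be recursively enumerable, which it is not.
\end{proof}

\end{document}
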